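\documentclass[11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rad}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of Ait-Haddou's Theorem on Absolutely Monotonic
Rational Functions with One Repeated Pole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Consider rational approximations $P(z)/(1-z/b)^s$ to $e^z$ with $b>0$ and
$\deg P\le s$. Ait-Haddou (arXiv:2611.06941) proved that at order two their
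largest radius of absolute monotonicity is $10$ for $s=5$, with a unique
extremizer, and exceeds $2s$ for $s\ge6$. He also proved that at order three it
is at least $2s-1$ for $s\ge5$. We give a short, self-contained proof of his
full theorem by writing each approximation as a polynomial in one M\"obius
variable. The upper bound and the uniqueness then follow from six linear
identities in six unknowns, without sums of squares or moment determinants.
Each lower bound reduces to the sign of one quadratic at the integers.
\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

When a one-step method is applied to a linear problem, the step sizes for which
it preserves positivity or contractivity are governed by the radius of absolute
monotonicity of its stability function. This scalar radius can be larger than
the strong stability preserving (SSP) coefficient of a Runge--Kutta method,
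which also constrains the stages. For $s$-stage methods the optimal SSP
coefficients are now known to be $2s$ at order two and $s-1+\sqrt{s^2-1}$ at
order three. Kocsis and N\'emeth~\cite{KN} settled the diagonally implicit case
at order two, and the general case is treated in \cite{WYZ,GG}. Only the scalar
radius is considered here.

The scalar problem for rational functions goes back to van de Griend and
Kraaijevanger~\cite{VGK}. L\'oczi and Ketcheson~\cite{LK} conjectured that the
same two values are optimal among functions with one pole of multiplicity $s$,
and proved this for $s\le4$. Ait-Haddou~\cite{AH26}, extending his quadrature
approach to the polynomial problem~\cite{AH}, decided all remaining cases of
both conjectures.

\begin{definition}
A function $\phi$ is \emph{absolutely monotonic} on an interval if
$\phi^{(j)}\ge0$ there for all $j\ge0$. Its \emph{radius} $\rad(\phi)$ is the
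supremum of the $r>0$ for which this holds on $[-r,0]$, or $0$ if there are
none. It has \emph{order} $p$ if $\phi(z)-e^z=O(z^{p+1})$ as $z\to0$. We write
$\mathcal B_{s,p}$ for the set of functions $P(z)/(1-z/b)^s$ of order $p$ with
$b>0$ and $P$ a real polynomial of degree at most $s$, and $B_{s,p}$ for the
supremum of their radii.
\end{definition}

\begin{theorem}[Ait-Haddou \cite{AH26}]\label{thm:main}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $B_{5,2}=10$. The function
\[
\phi_*(z)=\left(\frac{1+z/10}{1-z/10}\right)^5
\]
belongs to $\mathcal B_{5,2}$ and has radius $10$, and no other element of
$\mathcal B_{5,2}$ is absolutely monotonic on $[-10,0]$.
\item If $s\ge6$, an explicit element of $\mathcal B_{s,2}$ with rational
coefficients has radius exactly $2s+4(s-3)/(s^2-3s+4)$. Hence $B_{s,2}$ is at
least this number, which exceeds $2s$.
\item If $s\ge1$, then $B_{s,2}\ge2s+\lfloor s/7\rfloor$.
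\item If $s\ge5$, an explicit element of $\mathcal B_{s,3}$ with rational
coefficients, which is not of order four, has radius exactly $2s-1$. Hence
$B_{s,3}\ge2s-1>s-1+\sqrt{s^2-1}$, and $9\le B_{5,3}\le10$.
\end{enumerate}
\end{theorem}

The hard part is (i). In \cite{AH26} it is deduced from one inequality, which
has to hold for every position of the pole. In one range that inequality is
proved by a five-node formula whose weights are polynomials of degree six. In
the other it is proved by an integral representation, a sum-of-squares
decomposition and the positive definiteness of two parametric moment matrices.
A further moment computation gives uniqueness.

We instead use different inequalities for different positions of the pole. In
the coordinates of Section~\ref{sec:coord}, each of them is checked by comparing
six coefficients, and uniqueness comes with no extra work. The same coordinates
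remove most of the computation from (ii)--(iv).

Several ingredients are borrowed. Proving (i) through uniqueness at the radius
$2s$ is the strategy of \cite{LK}. From \cite{AH26} we take the expansion at
$-r$, the criterion for an exact radius, and the use of quadratic test
polynomials and of a Poisson transform. The degree-seven example, the product
construction and the third-order family are also those of \cite{AH26}; only
their verification changes. The family used for (ii) is different. The numbers
$\Lambda_k$ in Lemma~\ref{lem:order} occur in \cite{WYZ,GG} as moments of
phase-type distributions. No result of these papers is assumed.

\medskip
\noindent\textbf{Notation.} We write $(x)_k=x(x+1)\cdots(x+k-1)$, with
$(x)_0=1$.

\section{A M\"obius variable and exact radii of absolute monotonicity}
\label{sec:coord}

Fix $r,b>0$ and put
\[
u=\frac rb,\qquad v=1+u,\qquad w=1+\frac zr,\qquad
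t=\frac{1+z/r}{1-z/b}=\frac{w}{v-uw}.
\]
The polynomials $(1+z/r)^n(1-z/b)^{s-n}$, $0\le n\le s$, vanish to distinct
orders at $-r$, so they form a basis of the polynomials of degree at most $s$.
The functions $P(z)/(1-z/b)^s$ are therefore exactly the functions
\[
\phi(z)=G(t)=\sum_{n=0}^s g_nt^n,\qquad g_n\in\mathbb R .
\]
Set $g_n=0$ for $n>s$, and define
\[
\av f=\sum_n f(n)g_n,\qquad
h_k=\sum_{j=0}^k\binom kj u^{k-j}g_{j+1}\quad(k\ge0).
\]
The binomial series $t^{j+1}=\sum_{k\ge j}\binom kj u^{k-j}(w/v)^{k+1}$ gives
\begin{equation}\label{eq:series}
\phi=g_0+\sum_{k\ge0}h_k\,(w/v)^{k+1},\qquad |w|<v/u .
\end{equation}
Call $G$ \emph{$u$-positive} if $g_0\ge0$ and $h_k\ge0$ for all $k$. This
property does not involve $r$. The polynomial $t$ is $u$-positive, and by
\eqref{eq:series} so is every product of $u$-positive polynomials.

\begin{lemma}\label{lem:pos}
The function $\phi$ is absolutely monotonic on $[-r,0]$ if and only if $G$ is
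$u$-positive. If in addition $G$ is nonconstant and $g_1=0$, then
$\rad(\phi)=r$.
\end{lemma}
\begin{proof}
The coefficients in \eqref{eq:series} are positive multiples of the derivatives
of $\phi$ at $-r$, so the condition is necessary. It is sufficient because
$[-r,0]$ corresponds to $0\le w\le1$, which lies inside the disk of convergence.
For the last claim, let $d\ge2$ be the least positive index with $g_d\ne0$.
Then $\phi^{(d-1)}$ has a simple zero at $-r$, so it is negative just to the
left of $-r$.
\end{proof}

\begin{lemma}\label{lem:order}
Define $\Lambda_k$ by $e^{rx/(1-x)}=\sum_k\Lambda_kx^k/k!$, so that
$\Lambda_0,\dots,\Lambda_4$ are
\[
1,\qquad r,\qquad r^2+2r,\qquad r^3+6r^2+6r,\qquad r^4+12r^3+36r^2+24r .
\]
Then $\phi$ has order $p$ if and only if $v^k\av{(n)_k}=\Lambda_k$ for
$0\le k\le p$. When $u=1$, it has order two if and only if
$G(t)=t^{r/2}+O((t-1)^3)$.
\end{lemma}
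\begin{proof}
Substitute $z=rx/(1-x)$. Then $t=1/(1-vx)$ and $t^n=\sum_k(n)_k(vx)^k/k!$, and
the first claim follows by comparing powers of $x$. When $u=1$ we have
$\log t=2z/r+O(z^3)$, so $e^z=t^{r/2}+O((t-1)^3)$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $G=g_0+t^d(A-Bt+Ct^2)$ with $d\ge1$ and $g_0\ge0$. Then $G$ is $u$-positive
provided that
\[
Q(i):=A-\frac{B}{du}\,i+\frac{C}{d(d+1)u^2}\,i(i-1)\ge0
\qquad(i=0,1,2,\dots).
\]
\end{lemma}
\begin{proof}
We have $h_k=0$ for $k<d-1$, and $h_{d-1+i}=\binom{d-1+i}{d-1}u^iQ(i)$.
\end{proof}

\section{Second-order constructions}

In this section $u=1$, that is, $b=r$. By Lemma~\ref{lem:order} we need
$1$-positive polynomials that agree with $t^{r/2}$ to second order at $t=1$. We
build them from the quadratic Taylor polynomial of $t^{2+\epsilon}$ at $1$,
\[
T_\epsilon(t)=\tfrac12\bigl[\epsilon(1+\epsilon)-2\epsilon(2+\epsilon)t
+(1+\epsilon)(2+\epsilon)t^2\bigr].
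\]

\subsection{An example of degree seven}
Let
\[
G_7=t^5T_{1/2}(t)=\tfrac18t^5(3-10t+15t^2)=t^{15/2}+O((t-1)^3).
\]
In Lemma~\ref{lem:three} we get $Q(i)=(i-2)(i-3)/16$, which is nonnegative at
every integer. Thus $G_7$ is $1$-positive.

\subsection{A family in every degree from six on}
\begin{proposition}\label{prop:second}
Let $s\ge6$, $0<\epsilon\le2/7$ and $r=b=2s+2\epsilon$. Then
$\phi=t^{s-2}T_\epsilon(t)$ belongs to $\mathcal B_{s,2}$ and $\rad(\phi)=r$.
\end{proposition}
\begin{proof}
Since $t^{s-2}T_\epsilon=t^{s+\epsilon}+O((t-1)^3)$, the function has order two.
For $t^4T_\epsilon$, the quadratic in Lemma~\ref{lem:three} satisfies
\[
40\,Q(i)=10\epsilon^2+(2+\epsilon)(i-1)\bigl((1+\epsilon)i-10\epsilon\bigr).
\]
The second term is nonnegative for $i=0$, $i=1$ and $i\ge3$, while
$40\,Q(2)=4-14\epsilon+2\epsilon^2>0$. So $t^4T_\epsilon$ is $1$-positive, and
so is its product with $t^{s-6}$. Lemma~\ref{lem:pos} gives $\rad(\phi)=r$.
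\end{proof}

Part (ii) of Theorem~\ref{thm:main} is the case $\epsilon=2(s-3)/(s^2-3s+4)$.
This number is rational and positive, and it is at most $2/7$ because
$(s^2-3s+4)-7(s-3)=(s-5)^2$.

\subsection{Products}
Let $q=\lfloor s/7\rfloor$. The polynomial $t^{s-7q}G_7^{\,q}$ has degree $s$,
is $1$-positive, and equals $t^{s+q/2}+O((t-1)^3)$. With $r=b=2s+q$,
Lemmas~\ref{lem:pos} and~\ref{lem:order} give part (iii).

\section{Third-order constructions}

For $s\ge5$ take $r=2s-1$ and $u=(s-1)/s$, so that $v=r/s$. Put $K=s/(2r^2)$ and
\[
G=g_0+Kt^{s-2}\left(\frac{3s}{s-2}-\frac{2(5s-1)}{s-1}\,t+(8s-1)t^2\right),
\qquad
g_0=\frac1{r^2}\left(\frac{5s-1}{s-1}-\frac{3s}{s-2}\right).
\]

\begin{proposition}\label{prop:third}
The function $\phi=G(t)$ belongs to $\mathcal B_{s,3}$, is not of order four,
and has radius $2s-1$.
\end{proposition}
\begin{proof}
For $k\ge1$ we have $\av{(n)_k}=K\sigma_k$, where $\sigma_k$ is the integer
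\[
\sigma_k=3s\,(s-1)_{k-1}-2(5s-1)\,(s)_{k-1}+s(8s-1)\,(s+1)_{k-1}.
\]
The $k$th condition of Lemma~\ref{lem:order} reads
$\sigma_k=2s^{k-1}r^{2-k}\Lambda_k$. It holds for $k=1,2,3$, since
\begin{gather*}
\sigma_1=8s^2-8s+2=2r^2,\qquad \sigma_2=s(8s^2-2)=2sr(r+2),\\
\sigma_3=2s^2(4s^2+8s+1)=2s^2(r^2+6r+6).
\end{gather*}
The choice of $g_0$ makes $\av{s-n}=sg_0+2g_{s-2}+g_{s-1}$ vanish. As
$\av n=K\sigma_1=s$, we get $\av1=1$, which is the condition for $k=0$. The
condition for $k=4$ would force $r$ to divide $48s^3$. This is impossible,
because $r\ge9$ is coprime to $2s$.

Next, $g_0>0$ since $(5s-1)/(s-1)>5\ge3s/(s-2)$. In Lemma~\ref{lem:three}, with
$d=s-2$,
\begin{align*}
\frac{s-2}{Ks}\,Q(i)
&=3-\frac{2(5s-1)}{(s-1)^2}\,i+\frac{s(8s-1)}{(s-1)^3}\,i(i-1)\\
&=\frac{(s-5)(3s-1)}{(s-1)^2}+(i-1)\,\frac{s(8s-1)i-2(s-1)(5s-1)}{(s-1)^3}.
\end{align*}
This equals $3$ at $i=0$, and both terms of the last line are nonnegative for
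integers $i\ge1$. Thus $G$ is $u$-positive, and Lemma~\ref{lem:pos} gives
$\rad(\phi)=r$.
\end{proof}

Since $\sqrt{s^2-1}<s$, this proves part (iv) apart from the bound
$B_{5,3}\le10$. That bound follows from part (i), as
$\mathcal B_{5,3}\subset\mathcal B_{5,2}$.

\section{The second-order optimum in degree five}

Let $\phi\in\mathcal B_{5,2}$ be absolutely monotonic on $[-10,0]$, and use the
coordinates of Section~\ref{sec:coord} with $r=10$. We shall show that $u=1$ and
$G=t^5$.

Lemma~\ref{lem:order} gives $\av1=1$, $\av n=10/v$ and $\av{n(n+1)}=120/v^2$.
Hence
\begin{equation}\label{eq:value}
v^2\av{\alpha n^2+\beta n+\gamma}=120\alpha+10(\beta-\alpha)v+\gamma v^2 .
\end{equation}
By Lemma~\ref{lem:pos}, $g_0$ and all the $h_k$ are nonnegative. The first four
$h_k$ are
\[
h_0=g_1,\quad h_1=ug_1+g_2,\quad h_2=u^2g_1+2ug_2+g_3,\quad
h_3=u^3g_1+3u^2g_2+3ug_3+g_4 .
\]
The definition of $h_k$ also gives
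\[
W(y):=3\sum_{j=0}^4g_{j+1}\frac{y^j}{j!}
=3e^{-uy}\sum_{k\ge0}h_k\frac{y^k}{k!}\ge0\qquad(y\ge0).
\]
Letting $y\to\infty$ shows that $g_5\ge0$. We use three values of $W$:
\begin{align*}
W(2)&=3g_1+6g_2+6g_3+4g_4+2g_5,\\
W(4)&=3g_1+12g_2+24g_3+32g_4+32g_5,\\
W(8)&=3g_1+24g_2+96g_3+256g_4+512g_5 .
\end{align*}

\begin{lemma}\label{lem:u}
We have $u\le1$.
\end{lemma}
\begin{proof}
The following table defines five quadratics $f_1,\dots,f_5$. In each row, the
last entry is checked by expanding it in $g_0,\dots,g_5$ and comparing with the
six numbers before it.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{clll}
\toprule
j&f_j(n)&f_j(0),\dots,f_j(5)&\av{f_j}\\
\midrule
1&\frac12(n-4)(n-5)&10,\,6,\,3,\,1,\,0,\,0
 &10g_0+(6-3u+u^2)h_0+(3-2u)h_1+h_2\\
2&\frac12(n-3)(n-4)&6,\,3,\,1,\,0,\,0,\,1
 &6g_0+(3-u)h_0+h_1+g_5\\
3&16(3n^2-11n+12)&192,\,64,\,32,\,96,\,256,\,512
 &192g_0+(61-8u)h_0+8h_1+W(8)\\
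4&2(17n^2-19n+12)&24,\,20,\,84,\,216,\,416,\,684
 &24g_0+2h_0+5W(4)+W(8)+12g_5\\
5&9n(3n+1)&0,\,36,\,126,\,270,\,468,\,720
 &5W(2)+6W(4)+W(8)+6g_5\\
\bottomrule
\end{array}
\]}%
Formula \eqref{eq:value} evaluates the same five quantities. We list each with a
range of $v=1+u$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cll}
\toprule
j&v^2\av{f_j}&\text{range}\\
\midrule
1&10(v-2)(v-3)&2<v\le5/2\\
2&2(3v^2-20v+30)&5/2\le v\le4\\
3&64(3v^2-35v+90)&4\le v\le23/3\\
4&24(v^2-30v+170)&23/3\le v\le20\\
5&180(18-v)&v\ge20\\
\bottomrule
\end{array}
\]
On the $j$th range, all coefficients in the first expression for $\av{f_j}$ are
nonnegative, so $\av{f_j}\ge0$. But the second expression is negative there.
This is clear for $j=1,5$. For $j=2,3,4$ the quadratic in parentheses is convex,
and its values at the two ends of the range are $(-\frac54,-2)$, $(-2,-2)$ and
$(-\frac{11}9,-30)$, respectively. The five ranges cover all $v>2$, so $v\le2$.
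\end{proof}

\begin{proof}[Proof of part \textup{(i)} of Theorem~\ref{thm:main}]
Since $u\le1$, the first row of the first table gives $\av{f_1}\ge h_2$. We need
one more identity:
\begin{equation}\label{eq:last}
\begin{aligned}
\av{5-n}&=5g_0+4g_1+3g_2+2g_3+g_4\\
&=5g_0+(4-3u+2u^2-u^3)h_0+(3-4u+3u^2)h_1+(2-3u)h_2+h_3 .
\end{aligned}
\end{equation}
The coefficients of $h_0$ and $h_1$ are positive for $u\le1$, so
$\av{5-n}\ge(2-3u)h_2$.

Suppose that $u<1$. Then $\av{5-n}=5(u-1)/v$ is negative, which forces $3u-2>0$.
Using $\av{f_1}=10(u-1)(u-2)/v^2$, we reach the contradiction
\[
0\le\av{5-n}+(3u-2)\av{f_1}=\frac{15(u-1)^2(2u-3)}{v^2}<0 .
\]
Hence $u=1$, so $b=10$ and $\av{f_1}=\av{5-n}=0$. The first row of the table now
gives $g_0=h_0=h_1=h_2=0$, and then \eqref{eq:last} gives $h_3=0$. Thus
$g_0=\dots=g_4=0$ and $g_5=\av1=1$, that is, $\phi=\phi_*$.

Conversely, Lemmas~\ref{lem:pos} and~\ref{lem:order} with $G=t^5$ and $r=b=10$
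show that $\phi_*\in\mathcal B_{5,2}$ and $\rad(\phi_*)=10$. Finally, any
$\phi\in\mathcal B_{5,2}$ with $\rad(\phi)\ge10$ is absolutely monotonic on
$[-10,0]$ by continuity, and so equals $\phi_*$. Therefore $B_{5,2}=10$.
\end{proof}

\begin{remark}
For fixed $u$, all the conditions on $g_0,\dots,g_5$ are linear, so it is
natural to refute them by a linear inequality. If
$f(n)=\alpha n(n+1)+\beta n+\gamma$, then
\[
\av f=\gamma g_0+\frac13\int_0^\infty(\alpha y^2+\beta y+\gamma)W(y)e^{-y}\,dy .
\]
Rows 4 and 5 are quadrature rules with positive weights for this integral, with
nodes among $0,2,4,8$ and $\infty$. Rows 1--3 also use the signs of $h_1$ or
$h_2$, which do not follow from $W\ge0$.
\end{remark}

\section{Conclusions}

All four parts of Theorem~\ref{thm:main} follow from the expansion of $\phi$ in
powers of $t$ and a few finite identities. Taking $\epsilon=2/7$ in
Proposition~\ref{prop:second} also gives $B_{s,2}\ge2s+4/7$ for every $s\ge6$,
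slightly more than part (ii). The argument does not determine $B_{5,3}$, or
$B_{s,2}$ for any $s\ge6$.

\end{document}
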